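# A short proof of smooth rigidity for volume preserving Anosov flows in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gogolev and Rodriguez Hertz proved that a continuous conjugacy between two volume preserving $C^r$ Anosov flows on a 3-manifold, $r>2$, is smooth unless both flows are constant roof suspensions. We give a short proof, which also covers $r=2$. It rests on an elementary lemma about homeomorphisms of an interval. It uses no periodic orbits, no Livshits theory and no thermodynamic formalism.

## 1. Introduction

Let $M$ be a closed connected smooth 3-manifold. A flow $X^t$ is $C^r$ if the map $(t,x)\mapsto X^tx$ is $C^r$. It is *volume preserving* if it preserves a measure with positive continuous density.

**Theorem.** *Let $r\ge 2$, let $X_1^t,X_2^t$ be volume preserving $C^r$ Anosov flows on $M$, and let $H$ be a homeomorphism with $H\circ X_1^t=X_2^t\circ H$ for all $t$. Then at least one of the following holds.*

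1. *$H$ and $H^{-1}$ are uniformly $C^r$ along the weak stable and weak unstable leaves, and $H$ is a $C^{r'}$ diffeomorphism for every non-integer $r'\in(1,r]$. In particular, $H$ is a $C^r$ diffeomorphism if $r\notin\mathbb N$.*
2. *Both flows are constant roof suspensions of Anosov diffeomorphisms of $\mathbb T^2$.*

For $r>2$ this is the main theorem of Gogolev and Rodriguez Hertz [GRH1, Theorem 1.1], with one necessary correction. For integer $r$ they state the regularity of $H$ as $C^{r-1+\mathrm{Lip}}$, an endpoint they attribute to the classical theory based on Journé's lemma. That lemma gives $C^{r-1+\theta}$ for every $\theta<1$, as stated above. The Lipschitz endpoint is false for every integer $r\ge2$, as we show in the appendix. The appendix plays no role in the proof.

**Previous work.** De la Llave, Marco, Moriyón and Pollicott proved smoothness of the conjugacy under the assumption that the eigenvalues at corresponding periodic orbits agree (see [LM, Po, dlL]). Feldman and Ornstein [FO] removed this assumption for contact flows.

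The only proof of the general theorem that I know is the original one. It uses Moser's normal form and Hurder–Katok coordinates to expand the periods of orbits that shadow a homoclinic orbit. This gives four alternatives at each periodic orbit. They are resolved using:

- the alternate Livshits theorem and the positive proportion Livshits theorem [DMR];
- the Foulon–Hasselblatt rigidity theorem [FH];
- equidistribution of periodic orbits and the entropy characterization of volume;
- the two rigidity theorems mentioned above.

Gogolev, Leguil and Rodriguez Hertz [GLRH] extended the method of period expansions to dissipative flows. Gu and Shi [GS] gave a different proof, valid for $r>1$, when the strong foliations are $C^1$. A typical volume preserving flow does not satisfy that hypothesis.

**What is new.** Restrict the temporal distance function to an unstable arc. This gives a function $g$ such that $g\circ H^{-1}$ is the corresponding function for the second flow. When both are $C^1$, one can recover $H$ from them by the inverse function theorem. This is the "matching functions" method [FO, GRH2]. Here the two functions need not be $C^1$, and [GRH1] describes the method as seemingly hopeless in this setting.

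However, both functions are Hölder with *every* exponent less than one, and we show that this is enough. Lemma 1, which replaces the inverse function theorem, produces arcs on which $H$ is almost affine. Magnifying these arcs by the flow shows that $H$ is affine on every unstable leaf.

None of the ingredients listed above is needed, and contact flows are not a separate case. Beyond textbook facts [FiH], we quote only Plante's theorem and Journé's lemma. The original proof also depends on both.

**Borrowed ideas.** The regularity of $E^s\oplus E^u$ behind Lemma 2 is known in a sharper form [FH], but we prove what we need. Computing temporal distance by integrating the canonical 1-form is standard for contact flows; see [Li, Appendix B]. Magnifying a conjugacy by the dynamics until it becomes affine is a classical device; see for example [Su].

## 2. A lemma about intervals

A continuous injective real function $h$ is *$\eta$-affine* on a nondegenerate interval $[a,b]$ if
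$$
\left|\frac{h(a+s(b-a))-h(a)}{h(b)-h(a)}-s\right|\le\eta\qquad\text{for all }s\in[0,1].
$$
This property is unchanged by affine changes of coordinate in the source and in the target.

**Lemma 1.** *Let $h\colon I\to I'$ be a homeomorphism of compact intervals. Suppose there is a non-constant function $g\colon I\to\mathbb R$ such that $g$ and $g\circ h^{-1}$ are $\theta$-Hölder for every $\theta\in(0,1)$. Then for every $\eta>0$ there is a subinterval on which $h$ is $\eta$-affine.*

*Proof.* By the AM–GM inequality, $\sqrt{st}+\sqrt{(1-s)(1-t)}<1$ for distinct $s,t\in[0,1]$. By compactness we can fix $\theta<1$ so close to $1$ that
$$
(st)^{\theta/2}+\big((1-s)(1-t)\big)^{\theta/2}<1\qquad\text{whenever } s,t\in[0,1],\ |s-t|\ge\eta. \tag{1}
$$
For $J=[a,b]\subset I$ put
$$
\Delta(J)=|g(b)-g(a)|,\qquad m(J)=\sqrt{|J|\,|h(J)|}.
$$
Choose $\theta'\in(\theta,1)$. The geometric mean of the two $\theta'$-Hölder bounds gives $\Delta(J)\le C\,m(J)^{\theta'}$. So the ratio $\Delta(J)/m(J)^\theta$ tends to $0$ as $|J|\to0$. This ratio is continuous in the endpoints and is not identically zero. Hence it attains a maximum $K>0$ on some nondegenerate interval $J$.

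Cut $J$ at any point into $J_1$ and $J_2$. Put $s=|J_1|/|J|$ and $t=|h(J_1)|/|h(J)|$. Then
$$
K\,m(J)^\theta=\Delta(J)\le\Delta(J_1)+\Delta(J_2)\le K\,m(J_1)^\theta+K\,m(J_2)^\theta .
$$
Dividing by $K\,m(J)^\theta$, we see that the left side of (1) is at least $1$. Hence $|s-t|<\eta$, so $h$ is $\eta$-affine on $J$. ∎

## 3. Standard facts

In Sections 3 and 4, $X^t$ is a volume preserving $C^r$ Anosov flow on $M$ with generator $X$, and $2\le r<\infty$. The case $r=\infty$ of the Theorem follows from the finite cases.

"Stable" and "unstable" refer to the strong bundles $E^s,E^u$ and their leaves $W^s,W^u$. Distances along these leaves are denoted by $d^s,d^u$. We embed $M$ in some $\mathbb R^N$ and use the induced metric. We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on the flow, the embedding, and the exponent $\theta$ if one occurs.

Put $\lambda(x,t)=\|DX^t|_{E^u_x}\|$. Since the Anosov splitting is continuous and a volume is preserved,
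$$
1\lesssim \lambda(x,t)\,\|DX^t|_{E^s_x}\|\lesssim 1\qquad(x\in M,\ t\in\mathbb R). \tag{2}
$$
Also, every point is nonwandering, so there is a dense forward orbit. These are the only two uses of volume preservation.

### Affine parameters

There are parametrizations $\Phi_x\colon E^u_x\to W^u(x)$, depending continuously on $x$, with $\Phi_x(0)=x$ and the following properties (see [KL, dlL]):

- $X^t\circ\Phi_x=\Phi_{X^tx}\circ DX^t$;
- $\Phi_y^{-1}\circ\Phi_x$ is affine for $y\in W^u(x)$;
- $\Phi_x$ and $\Phi_x^{-1}$ are $C^r$, with bounds independent of $x$ on intervals and arcs of any fixed radius about $0$ and $x$.

We recall the construction. Let $\varphi=\log\lambda(\cdot,-1)$, which is uniformly $C^{r-1}$ along unstable leaves. Define $\Phi_x^{-1}(y)$ as the signed arc length integral, from $x$ to $y$, of the density
$$
\rho_x(y)=\lim_{T\to\infty}\frac{\lambda(y,-T)}{\lambda(x,-T)}=\exp\sum_{n\ge0}\big(\varphi(X^{-n}y)-\varphi(X^{-n}x)\big).
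$$
The identity $\rho_{X^tx}(X^ty)\,\lambda(y,t)=\lambda(x,t)\,\rho_x(y)$ gives the first property, and hence shows that $\Phi_x^{-1}$ is onto. The second property holds because $\rho_y$ is a constant multiple of $\rho_x$.

For the third, let $f_n$ be $X^{-n}$ on an arc of fixed radius about $x$, written in arc length coordinates with $f_n(0)=0$. Then $|f_n'|=\lambda(x,-n)\,e^{S_n}$, where $S_n$ is the $n$-th partial sum of the series. Suppose $f_n\to0$ exponentially in $C^k$, where $1\le k\le r-1$. Then the series converges in $C^k$, and therefore $f_n\to0$ exponentially in $C^{k+1}$. Starting from $k=1$, we obtain convergence of the series in $C^{r-1}$, uniformly in $x$.

Reversing time gives affine parameters on stable leaves. The flow is linear in these parameters. Using (2), we therefore have, for $t\ge0$,
$$
d^s(X^tx,X^ty)\lesssim\lambda(x,t)^{-1}d^s(x,y)\qquad\text{if } d^s(x,y)\le1, \tag{3}
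$$
$$
\min\{1,\,d^u(X^tx,X^ty)\}\lesssim\lambda(x,t)\,d^u(x,y)\qquad\text{if } d^u(x,y)\le1. \tag{4}
$$

### Temporal distance

By local product structure there are $\varepsilon,\ell\in(0,1)$ with the following property. If $|x-y|<\varepsilon$, there is exactly one path $[x,y]$ from $x$ to $y$, of length less than $\ell$, that consists of an unstable arc, an orbit segment and a stable arc, in this order. Its length is $\lesssim|x-y|$. We take $\varepsilon$ so small that this length is at most $\ell/2$.

The *temporal distance* $\tau(x,y)$ is the signed duration of the orbit segment of $[x,y]$. It satisfies
$$
\tau(X^Tx,X^Ty)=\tau(x,y)\qquad\text{if }|X^tx-X^ty|<\varepsilon\text{ for all }t\in[0,T]. \tag{5}
$$
Indeed, the length of $X^t[x,y]$ is continuous in $t$ and never lies in $(\ell/2,\ell)$. So $X^t[x,y]=[X^tx,X^ty]$ throughout.

Call a compact unstable arc *$\delta$-close to $q$* if both its length and its distance from $q$ are less than $\delta$. The function $\tau(q,\cdot)$ is constant along short stable arcs near $q$. The stable and unstable foliations are *jointly integrable* if, for some $\delta>0$ and all $q$, it is also constant on every unstable arc that is $\delta$-close to $q$.

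### Two classical theorems

**Plante's theorem** [Pl, §1 and Theorem 3.7]. *If the stable and unstable foliations of a transitive Anosov flow on a closed 3-manifold are jointly integrable, then the flow is a constant roof suspension of an Anosov diffeomorphism of $\mathbb T^2$.*

**Journé's lemma** ([J]; see also [W]). *Let $r'>1$ be a non-integer. Consider two transverse continuous foliations of complementary dimensions with uniformly $C^{r'}$ leaves. A continuous function that is uniformly $C^{r'}$ along the leaves of both is $C^{r'}$.*

## 4. Temporal distance is almost Lipschitz

Let $\alpha$ be the continuous flow-invariant 1-form with $\alpha(X)=1$ and kernel $E^s\oplus E^u$.

**Lemma 2.** *Let $\theta\in(0,1)$. Every closed piecewise $C^1$ curve $\gamma$ in $M$ of length $L$ satisfies $\big|\int_\gamma\alpha\big|\lesssim L^{1+\theta}$.*

*Proof.* By composing with the orthogonal projection $\mathbb R^N\to T_xM$, regard $\alpha_x$ as a linear functional on $\mathbb R^N$ and $D_xX^1$ as an $N\times N$ matrix $B_x$. Then $\alpha_x=\alpha_{X^1x}B_x$. Since the flow is $C^2$, both $B_x$ and $X(x)$ are Lipschitz in $x$. We claim that
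$$
|\alpha_y(v)-\alpha_x(v)|\lesssim|x-y|^\theta\,|v|\qquad(x,y\in M,\ v\in T_xM). \tag{6}
$$
It suffices to check this on each summand of the Anosov splitting. For $v=X(x)$, the left side equals $|\alpha_y(X(x)-X(y))|\lesssim|x-y|$.

Now let $v\in E^s_x$ be a unit vector, so that $\alpha_x(v)=0$. For $n\ge0$ put $x_n=X^nx$, $y_n=X^ny$, $v_n=DX^nv$ and $\lambda_n=\lambda(x,n)$. By (2), $|v_n|\lesssim\lambda_n^{-1}$. Moreover,
$$
|x_n-y_n|\lesssim\min\{1,\lambda_n|x-y|\}\le\lambda_n^\theta\,|x-y|^\theta .
$$
The first inequality is trivial if $|x-y|\ge\varepsilon$. Otherwise, apply (4) to the first leg of $[x,y]$, and note that $X^n$ stretches the other two legs by at most a bounded factor.

Since $v_n\to0$, we can telescope:
$$
\alpha_y(v)=\sum_{n\ge0}\big(\alpha_{y_n}(v_n)-\alpha_{y_{n+1}}(v_{n+1})\big)=\sum_{n\ge0}\alpha_{y_{n+1}}\big((B_{y_n}-B_{x_n})v_n\big).
$$
As $\lambda_n$ grows exponentially, uniformly in $x$, this gives
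$$
|\alpha_y(v)|\lesssim\sum_{n\ge0}|x_n-y_n|\,|v_n|\lesssim|x-y|^\theta\sum_{n\ge0}\lambda_n^{\theta-1}\lesssim|x-y|^\theta .
$$
The case $v\in E^u_x$ follows by reversing time. This proves (6).

Finally, fix a point $y$ on $\gamma$. The constant form $\alpha_y$ on $\mathbb R^N$ has zero integral over $\gamma$. So (6) gives $\big|\int_\gamma\alpha\big|=\big|\int_\gamma(\alpha-\alpha_y)\big|\lesssim L^\theta\cdot L$. ∎

**Lemma 3.** *There is $\delta_0>0$ with the following property. If an unstable arc $I$ is $\delta_0$-close to $q$, then $\tau(q,\cdot)$ is Hölder on $I$ with every exponent less than one.*

*Proof.* An increment of $\tau(q,\cdot)$ is the temporal distance across a thin quadrilateral. We flow this quadrilateral until its stable and unstable sides are both short, and then apply Lemma 2.

Let $y,y'\in I$ be distinct, and put $\delta=d^u(y,y')<\delta_0$. Let $z$ and $z'$ be the initial points of the stable legs of $[q,y]$ and $[q,y']$. They lie on the unstable arcs $X^{\tau(q,y)}W^u_{\rm loc}(q)$ and $X^{\tau(q,y')}W^u_{\rm loc}(q)$, respectively. So, for small $\delta_0$,
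$$
\tau(q,y')-\tau(q,y)=\tau(z,y').
$$

Let $T>0$ be the first time at which $\lambda(y,T)=\delta^{-1/2}$. For $t\in[0,T]$, estimates (3) and (4) give
$$
d^s(X^ty,X^tz)\lesssim\delta_0\,\lambda(y,t)^{-1}\lesssim\delta_0,\qquad d^u(X^ty,X^ty')\lesssim\lambda(y,t)\,\delta\le\sqrt\delta .
$$
If $\delta_0$ is small enough, (5) applies and gives $\tau(z,y')=\tau(X^Tz,X^Ty')$.

At time $T$, the stable arc from $X^Ty$ to $X^Tz$ and the unstable arc from $X^Ty$ to $X^Ty'$ both have length $\lesssim\sqrt\delta$. Together with $[X^Tz,X^Ty']$ they form a closed curve of length $\lesssim\sqrt\delta$. Only the orbit segment contributes to the integral of $\alpha$ over this curve, so the integral equals $\tau(X^Tz,X^Ty')$. By Lemma 2,
$$
|\tau(q,y')-\tau(q,y)|\lesssim\delta^{(1+\theta)/2}\qquad\text{for every }\theta\in(0,1).\qquad∎
$$

## 5. Proof of the Theorem

Suppose that conclusion 2 fails. Exchanging the flows if necessary, we may assume that $X_1^t$ is not a constant roof suspension. Subscripts $1$ and $2$ indicate the flow.

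Local stable and unstable leaves are characterized by the asymptotic behaviour of orbits. So $H$ maps stable and unstable arcs of $X_1^t$ to those of $X_2^t$, and it maps uniformly short arcs to uniformly short arcs. Since $H$ also preserves time,
$$
\tau_1(x,y)=\tau_2(Hx,Hy)\qquad\text{for all sufficiently close }x,y. \tag{7}
$$

Write $H$ in affine parameters:
$$
h_x=\Phi_{2,Hx}^{-1}\circ H\circ\Phi_{1,x}\colon\ E^u_{1,x}\to E^u_{2,Hx}.
$$
Each $h_x$ is a homeomorphism of lines that fixes $0$. Together these maps form a map $h\colon E_1^u\to E_2^u$ satisfying
$$
h\circ DX_1^t=DX_2^t\circ h. \tag{8}
$$
The map $h$ is continuous near the zero section, and hence everywhere by (8).

We say that $H$ is $\eta$-affine, or affine, on an arc in $W_1^u(x)$ if $h_x$ has that property on the corresponding interval. This does not depend on the base point $x$, because changes of base point are affine. By (8), the property is preserved when the arc is moved by the flow.

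**Step 1. For every $\eta>0$, $H$ is $\eta$-affine on some unstable arc.**

By Plante's theorem, for every small $\delta>0$ there are a point $q$ and an unstable arc $I$, $\delta$-close to $q$, on which $\tau_1(q,\cdot)$ is not constant. Take $\delta$ so small that (7) holds on $\{q\}\times I$ and Lemma 3 applies to both $(q,I)$ and $(Hq,H(I))$.

Pick $p\in I$. On the interval $\Phi_{1,p}^{-1}(I)$ consider the non-constant function $g=\tau_1(q,\Phi_{1,p}(\cdot))$. By (7),
$$
g\circ h_p^{-1}=\tau_2(Hq,\Phi_{2,Hp}(\cdot)).
$$
By Lemma 3, both functions are Hölder with every exponent less than one. Now apply Lemma 1 to $h_p$.

**Step 2. $H$ is affine on some unstable arc $J$.**

Write the arc from Step 1 as $\{\Phi_{1,x}(sv):0\le s\le1\}$, where $x$ is one of its endpoints. After moving the arc by the flow, we may assume that $|v|=1$. Thus for each $\eta>0$ there is a unit vector $v\in E_1^u$ with
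$$
|h(sv)-s\,h(v)|\le\eta\,|h(v)|\qquad\text{for all }s\in[0,1].
$$
The unit vectors of $E_1^u$ form a compact set, and $h$ is continuous. Letting $\eta\to0$ along a subsequence, we obtain a unit vector $v$ with $h(sv)=s\,h(v)$ for all $s\in[0,1]$.

**Step 3. Every $h_y$ is linear.**

A dense forward orbit passes arbitrarily close to the midpoint of $J$. By local product structure, its weak stable leaf meets the interior of $J$ at some point $x$. The $\omega$-limit set of $x$ is then all of $M$.

By Step 2, $h_x$ is linear on $\{|v|\le c\}$ for some $c>0$. By (8), $h_{X_1^tx}$ is linear on $\{|v|\le c\,\lambda_1(x,t)\}$. Given $y\in M$, choose $t_n\to\infty$ with $X_1^{t_n}x\to y$. Since $\lambda_1(x,t_n)\to\infty$ and $h$ is continuous, $h_y$ is linear on all of $E^u_{1,y}$.

**Step 4. Smoothness.**

The slopes $\|h_x\|$ are positive and continuous in $x$, so they are bounded away from $0$ and $\infty$. On $W_1^u(x)$ we have
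$$
H=\Phi_{2,Hx}\circ h_x\circ\Phi_{1,x}^{-1}.
$$
Hence $H$ and $H^{-1}$ are uniformly $C^r$ along unstable leaves. The reversed flow $X_1^{-t}$ is not a constant roof suspension either, so the same holds along stable leaves.

Weak leaves are swept out by flowing strong leaves, and $H\circ X_1^t=X_2^t\circ H$. So $H$ and $H^{-1}$ are uniformly $C^r$ along weak leaves as well. Finally, apply Journé's lemma to the coordinate functions of $H$ and $H^{-1}$, using the weak stable and the unstable foliations. This gives conclusion 1. ∎

## Appendix. The Lipschitz endpoint fails for integer $r$

**Proposition.** *For every integer $r\ge2$ there are two $C^r$ vector fields on a closed 3-manifold with the following properties. Their flows are Anosov, preserve the same smooth volume, and are not suspensions. They are conjugate by a $C^1$ diffeomorphism that is not $C^{r-1+\mathrm{Lip}}$.*

*Proof.* Let $X$ generate the geodesic flow of a closed oriented hyperbolic surface. This flow is not a suspension. It suffices to find a volume preserving $C^1$ diffeomorphism $H\notin C^{r-1+\mathrm{Lip}}$ such that $H_*X$ is $C^r$.

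Write elements of $\mathrm{PSL}_2(\mathbb R)$ as products of a diagonal, an upper unipotent and a lower unipotent matrix. This gives smooth coordinates $(x,y,z)\in D\times\mathbb R/T\mathbb Z$ around a closed orbit, where $D$ is a small disc about the origin. In these coordinates the volume is $dx\,dy\,dz$, and
$$
X=\partial_z+A,\qquad A=-x\partial_x+y\partial_y .
$$
Put $k=\lceil r/2\rceil$ and $\rho=\sqrt{x^2+y^2}$. Let $u(x,y)$ be compactly supported in $D$, smooth away from the origin, and equal to $(xy)^k\log\log(1/\rho)$ near the origin. There we have
$$
Au=(xy)^k\,\frac{y^2-x^2}{\rho^2\log\rho},\qquad \partial_x^k\partial_y^ku=(k!)^2\log\log(1/\rho)+o(1).
$$
The first formula gives $D^j(Au)=o(\rho^{2k-j})$ for all $j$, so $Au\in C^{2k}$. The function $u$ is $C^{2k-1}$, and the second formula shows that it is not $C^{2k-1+\mathrm{Lip}}$. In both cases below, $H$ is the identity outside the chart.

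*Case $r=2k$.* Put $H(x,y,z)=(x,y,z+u(x,y))$. This map preserves volume and is not $C^{r-1+\mathrm{Lip}}$. The vector field $H_*X=X+(Au)\,\partial_z$ is $C^r$.

*Case $r=2k-1\ge3$.* The divergence free field $V=u_y\partial_x-u_x\partial_y$ is $C^{r-1}$ but not $C^{r-1+\mathrm{Lip}}$. The bracket $[A,V]=(Au)_y\partial_x-(Au)_x\partial_y$ is $C^r$. Let $\psi$ be the time-one map of $V$, and put $H(x,y,z)=(\psi(x,y),z)$. Then $H$ preserves volume and $H_*X=\partial_z+\psi_*A$. So it is enough to show that the remainders
$$
R_1=\psi-\mathrm{id}-V,\qquad R_2=\psi_*A-A-[A,V]
$$
are $C^r$. They are smooth away from the origin.

Rescale the annulus $\delta\le\rho\le2\delta$ to unit size. This leaves $A$ unchanged. On a fixed neighbourhood of the rescaled annulus, $V$ becomes $O(\kappa)$ in every $C^j$ norm, where $\kappa=\delta^{r-1}\log\log(1/\delta)$. Apply Taylor's formula in the time variable of the flow of $V$. It shows that the rescaled remainders are $O(\kappa^2)=o(\delta^{r-1})$ in every $C^j$ norm. Scaling back gives $D^jR_i=o(\rho^{r-j})$ for $0\le j\le r$. Hence $R_1$ and $R_2$ are $C^r$. ∎
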